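\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\numberwithin{equation}{section}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}

\begin{document}

\title{Strong coupling asymptotics for Schr\"odinger operators with a
$\delta'$ interaction supported by a hypersurface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Schr\"odinger operator $H_{\beta,\Gamma}$ in
$\R^d$ with an attractive $\delta'$ interaction on a compact part
$\Gamma$ of a $C^3$ hypersurface. Exner and Jex conjectured that for
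an open arc the strong coupling limit, $\beta\to0+$, is governed by a
comparison operator with Dirichlet condition. We prove that this is
the right boundary condition, in every dimension and with no
regularity assumed of $\partial\Gamma$. The effective potential,
however, is not the one stated in the literature, even for closed
supports: it is $-\frac34\gamma^2$ for a curve and $K-3M^2$ for a
surface. For a Lipschitz boundary we obtain
$\lambda_j(H_{\beta,\Gamma})=-4\beta^{-2}+\mu_j-\frac{\beta}{2\pi}\varrho_j+o(\beta)$,
where $\mu_j$ is the $j$th Dirichlet eigenvalue and $\varrho_j$ is the
squared $L^2(\partial\Gamma)$ norm of the normal derivative of a
corresponding eigenfunction. If $\Gamma$ is not orientable, the
comparison operator acts on normal vector fields instead of functions.
We also treat interactions given by more general Hermitian coupling
matrices.
\end{abstract}

\section{Introduction}

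Hamiltonians with an attractive interaction concentrated on a curve or
a surface describe thin structures which a particle can leave by
tunneling, see the review \cite{Ex08}. There are two basic types. The
$\delta$ interaction keeps the wave function continuous and makes its
normal derivative jump, while for the $\delta'$ interaction the roles
are exchanged \cite{AGHH,BLL13}. Both belong to a larger family of
matching conditions \cite{ER16}.

A strong attraction squeezes the low-lying states onto the support
$\Gamma$. Up to a divergent constant, their energies should then be
the eigenvalues of an operator on $\Gamma$. For the $\delta$
interaction this was proved for planar loops \cite{EY02} and for
surfaces in $\R^3$ \cite{EK03}. The effective potentials are
$-\frac14\gamma^2$ and $K-M^2$, where $\gamma$ is the curvature of the
loop and $K,M$ are the Gauss and mean curvatures of the surface. The
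same comparison operators were given for the $\delta'$ interaction in
\cite{EJ13,EJ14}, see also \cite[Sec.~3]{Ex18}.

These papers use Dirichlet--Neumann bracketing. If $\Gamma$ has a
boundary, the two bounds obtained in that way differ by a quantity of
order one and do not locate the individual eigenvalues. Exner and
Pankrashkin \cite{EP14} removed this obstacle for the $\delta$
interaction on a planar arc, and Exner and Kondej \cite{EK16} for an
arc in $\R^3$. One writes an eigenfunction as a potential of a source
on $\Gamma$, cuts it off using the decay of the Green function, and
arrives at a Dirichlet problem on a slightly \emph{extended} support.
The $\delta$ interaction was later treated on surfaces with a boundary
\cite{DEKP16} and on curves with corners \cite{BKP25}.

For the $\delta'$ interaction on an open arc, Exner and Jex
\cite[Sec.~5]{EJ13} conjectured that the Dirichlet comparison operator
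is again the right one. To our knowledge this has remained open. Other
work on $\delta'$ supports which are not smooth and closed concerns
weak coupling on arcs \cite{JL16} and star graphs \cite{PV22}.

Our purpose is to settle this question, in all dimensions, by the
method of the extended support. For an arc of length $L$ the answer is
\begin{equation}\label{eq-arc}
\lambda_j(H_{\beta,\Gamma})=-\frac{4}{\beta^2}+\mu_j
-\frac{\beta}{2\pi}\big(|\phi_j'(0)|^2+|\phi_j'(L)|^2\big)+o(\beta)
\quad\text{as }\beta\to0+,
\end{equation}
where $\mu_j$ and $\phi_j$ are the Dirichlet eigenvalues and
normalized eigenfunctions of
$$
S=-\frac{\D^2}{\D s^2}-\frac34\gamma^2(s)\quad\text{in }L^2(0,L).
$$
The conjectured boundary condition is thus correct, but the potential
is not. The same discrepancy occurs for closed supports, so the second
terms in \cite{EJ13,EJ14} have to be corrected as well.
Remark~\ref{rem-sphere} confirms this by an elementary calculation for
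the sphere.

Two more effects appear. The third term in \eqref{eq-arc} means that
the arc behaves as if it were longer by $\beta/2\pi$ at each end.
Moreover, the transverse ground state is odd, so on a one-sided
surface such as the M\"obius band the effective wave function changes
sign along each loop that reverses orientation.

Sec.~\ref{s-prelim} introduces the operators. Sec.~\ref{s-main} states
the results, Theorems~\ref{th-main} and~\ref{th-gen}, and describes
the plan of the proof. The first two terms of the expansion are
derived in Secs.~\ref{s-dir} and~\ref{s-ev}, and the third one in
Sec.~\ref{s-bdry}.

\section{Preliminaries}\label{s-prelim}

\subsection{Interactions with a jump on the line}\label{s-line}

For $z\in H^1(\R\setminus\{0\})$ put $\mathbf z=(z(0+),z(0-))\in\C^2$.
Let $\Xi$ be a Hermitian $2\times2$ matrix with eigenvalues $k>k'$,
where $k>0$, and let $(a_+,a_-)$ be a unit eigenvector belonging to
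$k$. Diagonalizing $\Xi$ splits the form
$\|z'\|^2-(\mathbf z,\Xi\mathbf z)$ into two Robin forms on the
halfline. Its ground state is therefore
\begin{equation}\label{eq-gs}
\sqrt{2k}\,a_\pm\,\e^{-k|t|}\quad\text{for }\pm t>0,
\end{equation}
with the energy $-k^2$, and the rest of the spectrum lies in
$[-\max(k',0)^2,\infty)$.

Throughout the paper $\Theta$ is a fixed Hermitian matrix with
eigenvalues $1$ and $\theta<1$. We denote by $\mathbf a=(a_+,a_-)$ its
unit eigenvector belonging to $1$, and we set
$$
\tau=|a_+|^2-|a_-|^2,\qquad
\psi_*(y)=\sqrt2\,a_\pm\e^{-|y|}\quad\text{for }\pm y>0 .
$$
Up to a positive factor, every non-scalar Hermitian matrix with a
positive eigenvalue is of this form. The form
$\ft[z]=\|z'\|^2+\|z\|^2-(\mathbf z,\Theta\mathbf z)$ is closed on
$H^1(\R\setminus\{0\})$ and has a gap above its zero mode $\psi_*$.
Hence
\begin{equation}\label{eq-gap}
\ft[z]=\ft[z^\perp]\ge c\,\|z^\perp\|^2_{H^1(\R\setminus\{0\})},
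\qquad z^\perp=z-(\psi_*,z)\psi_* .
\end{equation}
The $\delta'$ interaction corresponds to
$$
\Theta'=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
\theta=\tau=0,\qquad \psi_*(y)=\mathrm{sgn}(y)\,\e^{-|y|}.
$$

\subsection{Geometry of the support and its neighborhood}

\emph{The support.} Let $\Sigma\subset\R^d$, $d\ge2$, be an embedded
$C^3$ hypersurface, not necessarily closed, and let
$\Gamma\subset\Sigma$ be a compact set with nonempty interior. We call
$\Gamma$ \emph{closed} if its boundary $\partial\Gamma$ in $\Sigma$ is
empty, and \emph{Lipschitz} if it is the closure of an open set with a
nonempty Lipschitz boundary. In the latter case $\nu$ is the outer
unit conormal and $\D\sigma$ the surface measure on $\partial\Gamma$,
which is the counting measure if $d=2$. Every simple $C^3$ arc is
Lipschitz in this sense, since it can be prolonged.

Let $n$ be a unit normal, $A=\D n$ the shape operator,
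$\varkappa=\mathrm{tr}\,A$ and $|A|^2=\mathrm{tr}\,A^2$. We assume
that $n$ is defined globally, \emph{unless} $\Theta=\Theta'$. In that
case $\Sigma$ may be non-orientable, and formul{\ae} are written for a
local choice of $n$.

\medskip\noindent
\emph{Extended supports and tubes.} Fix a relatively compact open
neighborhood $\Sigma'$ of $\Gamma$ in $\Sigma$. With $\rho$ the
geodesic distance to $\Gamma$, we set
$\Gamma_\delta=\{\rho\le\delta\}$. For small $h>0$ the map
$(s,t)\mapsto s+tn(s)$, where $s\in\Sigma'$ and $|t|<\sqrt h$, is a
diffeomorphism onto an open set $\Omega_h$ which contains all points
at a distance less than $\sqrt h$ from $\Gamma$. Its Jacobian is
$J=\det(1+tA)$.

\medskip\noindent
We use the following \emph{notation}.

\smallskip\noindent
$\bullet$ Scalar products are antilinear in the first argument. Norms
without a subscript are $L^2$ norms, and $\sigma_3=\mathrm{diag}(1,-1)$.

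\smallskip\noindent
$\bullet$ $\lambda_j(\cdot)$ is the $j$th eigenvalue counted with
multiplicity. Positive constants $C,c$ may depend on $\Sigma$,
$\Gamma$, $\Theta$ and $j$, but not on $h$, which is always supposed
to be small.

\subsection{The Hamiltonian and the comparison operator}

A function $u\in H^1(\R^d\setminus\Gamma)$ has one-sided traces
$\mathbf u=(u_+,u_-)$ on $\Sigma'$, and these agree a.e.\ outside
$\Gamma$. The trace map into $L^2(\Gamma;\C^2)$ is compact, and
$\|\mathbf u\|^2\le\varepsilon\|\nabla u\|^2+C\varepsilon^{-1}\|u\|^2$
for $0<\varepsilon\le1$. Consequently the form
$$
q_h[u]=\|\nabla u\|^2-\frac1h\int_\Gamma(\mathbf u,\Theta\mathbf u)\,\D s,
\qquad u\in H^1(\R^d\setminus\Gamma),
$$
defines a self-adjoint operator $H^\Theta_h\ge-Ch^{-2}$ whose negative
spectrum is discrete. The $\delta'$ Hamiltonian of \cite{EJ13,JL16} is
$H_{\beta,\Gamma}=H^{\Theta'}_{\beta/2}$. Its interaction term is
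$-\beta^{-1}\int_\Gamma|u_+-u_-|^2\,\D s$, which does not depend on
the choice of $n$.

For a compact $Y\subset\Sigma'$ put
$$
\mathcal V(Y)=\{\phi\in H^1(\Sigma'):\ \phi=0\text{ a.e.\ outside }Y\}.
$$
For a Lipschitz $Y$ this is the space $H^1_0$ of its interior. If
$\Sigma$ is not orientable, $\phi$ is understood as the coefficient of
a normal vector field $\phi n$, so it changes sign together with $n$.
Given a bounded real potential $\mathcal W$, we write
$\lambda_j(-\Delta+\mathcal W;Y)$ for the $j$th min-max value of
$\|\nabla\phi\|^2+(\phi,\mathcal W\phi)$ on $\mathcal V(Y)$.

The \emph{comparison operator} $S$ is associated with this form on
$\mathcal V(\Gamma)$ for the potential
\begin{equation}\label{eq-W}
W=V_0-\frac{\varkappa^2}{2(1-\theta)},\qquad
V_0=\frac14\varkappa^2-\frac12|A|^2 .
\end{equation}
Its eigenvalues are denoted by $\mu_j$. Here $V_0$ is the potential
known from the $\delta$ case. For the $\delta'$ interaction we have
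$W=-\frac14\varkappa^2-\frac12|A|^2$, which equals $-\frac34\gamma^2$
if $d=2$ and $K-3M^2$ if $d=3$.

We need Ne\v cas' regularity theorem \cite[Thm.~4.24]{McL}. It says
that if an $H^1_0$ function on a bounded Lipschitz domain solves a
symmetric elliptic equation in divergence form, with Lipschitz leading
coefficients and an $L^2$ right-hand side, then its conormal
derivative is square integrable on the boundary. Applied in charts to
a Lipschitz $\Gamma$ and to $\phi\in\ker(S-\mu)$, it gives
$\partial_\nu\phi\in L^2(\partial\Gamma)$ and
\begin{equation}\label{eq-green}
\int_\Gamma\big(\nabla\bar f\cdot\nabla\phi+(W-\mu)\bar f\phi\big)\D s
=\int_{\partial\Gamma}\bar f\,\partial_\nu\phi\,\D\sigma,
\qquad f\in H^1(\Sigma').
\end{equation}
If $\mu=\mu_j=\dots=\mu_{j+m-1}$ has multiplicity $m$, we define
$\varrho_j\ge\dots\ge\varrho_{j+m-1}$ as the eigenvalues of the form
$\int_{\partial\Gamma}|\partial_\nu\phi|^2\,\D\sigma$ on
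$\ker(S-\mu)$.

\section{Main results and the proof scheme}\label{s-main}

\begin{theorem}\label{th-main}
Let $\Sigma$ be a $C^3$ hypersurface in $\R^d$, orientable or not, and
let $\Gamma\subset\Sigma$ be compact with nonempty interior. Let
$\mu_j$ refer to $W=-\frac14\varkappa^2-\frac12|A|^2$. For any fixed
$j$ and all small $\beta>0$ the operator $H_{\beta,\Gamma}$ has at
least $j$ negative eigenvalues, and the following holds as
$\beta\to0+$.

\noindent(i) Without further assumptions,
$\lambda_j(H_{\beta,\Gamma})=-4\beta^{-2}+\mu_j+o(1)$.

\noindent(ii) If $\Gamma$ is Lipschitz, then
$$
\lambda_j(H_{\beta,\Gamma})=-\frac4{\beta^2}+\mu_j
-\frac{\beta}{2\pi}\,\varrho_j+o(\beta).
$$
(iii) If $\Gamma$ is closed, then
$\lambda_j(H_{\beta,\Gamma})=-4\beta^{-2}+\mu_j+\Oo(\beta^2)$.
\end{theorem}

We prove it together with the following statement about general
couplings.

\begin{theorem}\label{th-gen}
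Let $\Sigma$ and $\Gamma$ be as above, with $\Sigma$ oriented. Fix $j$
and let $h\to0+$.

\noindent(a) If $\tau=0$, then
$\lambda_j(H_h^\Theta)=-h^{-2}+\mu_j+o(1)$, where $\mu_j$ refers to
the potential \eqref{eq-W}. If $\Gamma$ is closed, the remainder is
$\Oo(h^2)$. If $\Gamma$ is Lipschitz, the remainder equals
$-\ell_\Theta\varrho_jh+o(h)$, where the constant
$\ell_\Theta\in(0,1]$ is given by \eqref{eq-ell} and depends on
$\Theta$ only.

\noindent(b) If $\tau\ne0$ and $\Gamma$ is Lipschitz or closed, then
$$
\lambda_j(H_h^\Theta)=-h^{-2}
+\lambda_j(-\Delta+\tau\varkappa/h;\Gamma)+\Oo(1).
$$
\end{theorem}

\begin{remark}
For an arc, Theorem~\ref{th-main}(ii) is \eqref{eq-arc}. Its third
term never vanishes, so the error of the two-term formula is exactly
of order $\beta$. Eigenfunctions on an interval have isolated zeros,
hence the replacement of $-\frac14\gamma^2$ by $-\frac34\gamma^2$
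lowers every $\mu_j$ strictly unless $\gamma\equiv0$. The conjecture
of \cite{EJ13}, read with the potential of that paper, is therefore
true for straight segments and false for all other $C^3$ arcs.
\end{remark}

\begin{remark}\label{rem-sphere}
The potential can be checked on the sphere of radius $R$ in $\R^3$. A
radial eigenfunction with the eigenvalue $-k^2$ is a multiple of
$r^{-1}\sinh kr$ inside and of $r^{-1}\e^{-kr}$ outside. Its
derivative $u'$ is continuous at $r=R$, and $u(R-)-u(R+)=\beta u'(R)$.
This gives
$$
\frac1{k\coth kR-R^{-1}}+\frac1{k+R^{-1}}=\beta .
$$
Up to an exponentially small error, the equation is solved by
$k=\beta^{-1}+(\beta^{-2}+R^{-2})^{1/2}$. Thus
$-k^2=-4\beta^{-2}-2R^{-2}+\Oo(\beta^2)$. This agrees with
$K-3M^2=-2R^{-2}$ and rules out $K-M^2=0$.
\end{remark}

\begin{remark}
Let $\Gamma$ be connected, Lipschitz and non-orientable. Then $\mu_1$
is strictly larger than the lowest Dirichlet eigenvalue of $-\Delta+W$
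on scalar functions. Indeed, if $\phi$ is a real ground state of $S$,
then $|\phi|$ is a scalar trial function with the same energy. In the
case of equality $|\phi|$ would be positive in the interior of
$\Gamma$, and $\phi n$ would define an orientation.
\end{remark}

\begin{remark}
The $\delta$ interaction is the formal limit $\theta\to-\infty$ with
$a_+=a_-$, in which $W$ becomes $V_0$. For a closed $\Gamma$ and
$\tau=\pm1$, part (b) corresponds to the effective operator of
Pankrashkin and Popoff for the Robin Laplacian \cite{PP16}. We compute
$\ell_\Theta$ explicitly only for $\Theta=\Theta'$.
\end{remark}

\subsection{The proof scheme}

\emph{The operator in the tube.} Let $\mathcal Q_h$ be the closure in
$H^1(\R^d\setminus\Gamma)$ of the functions with compact support in
$\Omega_h$. The form $q_h[u]+h^{-2}\|u\|^2$ on $\mathcal Q_h$ defines
an operator $B_h$ with compact resolvent. Its eigenvalues are denoted
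by $\Lambda_j$.

We identify $u\in\mathcal Q_h$ with $v(s,t)=J^{1/2}u(s+tn(s))$,
extended by zero to all $t\in\R$. This map is unitary, and
$$
J|\partial_tu|^2=|\partial_tv|^2+V|v|^2
-\partial_t\Big(\frac{\partial_tJ}{2J}|v|^2\Big),\qquad
V=J^{-1/2}\partial_t^2J^{1/2}.
$$
The last term integrates to $\frac12\varkappa(|v_+|^2-|v_-|^2)$, which
vanishes outside $\Gamma$. The form of $B_h$ thus becomes
\begin{equation}\label{eq-b}
\fb_h[v]=\iint\big(|P(\nabla_sv-Xv)|^2+V|v|^2\big)\,\D t\,\D s
+\int_{\Sigma'}\ft_s[v(s,\cdot)]\,\D s ,
\end{equation}
where $P=(1+tA)^{-1}$, $X=\frac12\nabla_s\ln J$, and
$$
\ft_s[z]=\|z'\|^2+h^{-2}\|z\|^2-1_\Gamma(s)(\mathbf z,\Theta_s\mathbf z),
\qquad \Theta_s=h^{-1}\Theta-\tfrac12\varkappa(s)\sigma_3 .
$$
The coefficients are smooth in $t$, uniformly in $s$. At $t=0$ we have
$P=1$, $X=0$ and $V=V_0$. If $\tau=0$, the term
$\frac12\varkappa\sigma_3$ has zero mean in the transverse ground
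state. Its second-order contribution, however, is of order one, and
this is the origin of the difference $W-V_0$.

\medskip\noindent
\emph{The main ideas.} Following \cite{EP14,EK16}, we use the decay of
the Green function to pass to the tube, and we bound the eigenvalues
from below by a Dirichlet problem on an extended support. To reach
that problem we project onto the transverse ground state, as in
\cite{DEKP16,PP16}. A trigonometric cut-off lets us extend $\Gamma$ by
a multiple of $h$ only, without a logarithmic factor. The third term
then comes from second-order perturbation theory. The residual of the
natural trial function is a single layer on $\partial\Gamma$, and we
find its dual norm from a model problem in the plane.

\medskip\noindent
\emph{Proof steps.}

\smallskip\noindent
$\bullet$ We bound $\Lambda_j$ from above and show that
$\lambda_j(H_h^\Theta)+h^{-2}$ is exponentially close to $\Lambda_j$
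(Sec.~\ref{s-dir}).

\smallskip\noindent
$\bullet$ We bound $\Lambda_j$ from below by an eigenvalue on
$\Gamma_{\pi h}$ and let the extension shrink (Sec.~\ref{s-ev}).

\smallskip\noindent
$\bullet$ For $\tau=0$ we find the limit of $(\Lambda_j-\mu_j)/h$ and
show that $\ell_{\Theta'}=1/\pi$ (Sec.~\ref{s-bdry}).

\section{Approximating eigenfunctions by Dirichlet functions}\label{s-dir}

\subsection{Trial functions}

For $s\in\Sigma'$, let $k(s)$ be the larger eigenvalue of $\Theta_s$
and let $\psi_s$ be the ground state \eqref{eq-gs} for
$\Xi=\Theta_s$. Put
$$
\psi^0(t)=h^{-1/2}\psi_*(t/h),\qquad W_h=V_0+h^{-2}-k^2 .
$$

\begin{lemma}\label{le-trans}
The phase of $\psi_s$ can be chosen so that, uniformly in $s$,
\begin{equation}\label{eq-psi}
\|\psi_s-\psi^0\|+\|\nabla_s\psi_s\|+\|t\psi_s\|=\Oo(h),\qquad
(\psi_s,\nabla_s\psi_s)=0 .
\end{equation}
We have $W_h=\tau\varkappa/h+\Oo(1)$. If $\tau=0$, then
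$W_h=W+\Oo(h^2)$ and $\int t|\psi_s|^2\D t=\Oo(h^2)$. Finally, for
$s\in\Gamma$ and $f=(\psi_s,z)$,
\begin{equation}\label{eq-gaps}
\ft_s[z]\ge(h^{-2}-k^2)|f|^2+ch^{-2}\|z-f\psi_s\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
A constant diagonal unitary matrix makes $\Theta$ real and commutes
with $\sigma_3$. The eigenvector $(a_+(s),a_-(s))$ of $\Theta_s$ can
therefore be taken real up to these constant phases. This vector and
$hk(s)$ are smooth functions of $h\varkappa(s)$, equal to $\mathbf a$
and $1$ at zero. Since $\varkappa\in C^1$, the substitution $t=hy$
gives the first part of \eqref{eq-psi}. The product
$(\psi_s,\nabla_s\psi_s)$ is real and $\|\psi_s\|=1$, so it vanishes.
The claims about $W_h$ follow by expanding
$$
hk=\frac{1+\theta}2+\frac12
\big((1-\theta)^2-2(1-\theta)\tau h\varkappa+h^2\varkappa^2\big)^{1/2}.
$$
Next, $\int t|\psi_s|^2\D t=(|a_+(s)|^2-|a_-(s)|^2)/2k$, and the
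numerator is $\tau+\Oo(h)$. The other eigenvalue of $\Theta_s$ is
$\theta/h+\Oo(1)$, so \eqref{eq-gaps} follows from
Sec.~\ref{s-line}.
\end{proof}

If $\Theta=\Theta'$ and $n$ is reversed, then $t$ and $\varkappa$
change sign, and $\psi_s$, viewed as a function on the normal line,
turns into $-\psi_s$. The same is true of $\psi^0$. Hence $\phi\psi_s$
is a well defined function if $\phi n$ is a normal field, and
$(\psi_s,v(s,\cdot))\,n$ is a well defined normal field if $v$ is a
function. With this observation, all that follows applies to a
non-orientable $\Sigma$.

Fix an even $\zeta\in C_0^\infty(-1,1)$ equal to one near zero. For
$\phi\in\mathcal V(\Gamma)$ put
$$
(U\phi)(s,t)=\zeta(t/\sqrt h)\,\phi(s)\,\psi_s(t).
$$
This function vanishes for $s\notin\Gamma$, so it belongs to
$\mathcal Q_h$. The factor $\zeta$ changes $\psi_s$ only away from
$t=0$. The change is $\Oo(h^\infty)$ in the norm of $H^2(\R)$, and so
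is its $s$-derivative.

\begin{lemma}\label{le-trial}
We have $\|U\phi\|^2=(1+\Oo(h^\infty))\|\phi\|^2$ and
$$
\fb_h[U\phi]=\|\nabla\phi\|^2+(\phi,W_h\phi)+\Oo(h)\|\phi\|^2_{H^1}.
$$
If $\tau=0$, then $\Oo(h)$ may be replaced by $\Oo(h^2)$.
\end{lemma}
\begin{proof}
We may disregard $\zeta$. The transverse part of \eqref{eq-b} then
gives $(\phi,(h^{-2}-k^2)\phi)$. In the remaining part we insert
$\nabla_s(\phi\psi_s)=\psi_s\nabla\phi+\phi\nabla_s\psi_s$ and expand
$P$, $X$ and $V$ at $t=0$. The leading term is
$\|\nabla\phi\|^2+(\phi,V_0\phi)$. The first-order terms contain the
factor $(\psi_s,\nabla_s\psi_s)=0$ or the factor
$\int t|\psi_s|^2\D t$. All the other terms are bounded by
$C\sup_s(\|t\psi_s\|+\|\nabla_s\psi_s\|)^2\|\phi\|_{H^1}^2$. It remains to
use Lemma~\ref{le-trans}.
\end{proof}

The min-max principle now gives
\begin{equation}\label{eq-upper}
\Lambda_j\le\lambda_j\big(-(1+Ch)\Delta+W_h;\Gamma\big)+Ch\le C/h .
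\end{equation}

\subsection{Cutting off the eigenfunctions}

\begin{lemma}\label{le-cut}
For small $h$ the operator $H_h^\Theta$ has at least $j$ negative
eigenvalues, and
$$
0\le\Lambda_j-h^{-2}-\lambda_j(H_h^\Theta)\le C\e^{-c/\sqrt h}.
$$
\end{lemma}
\begin{proof}
The first inequality is the min-max principle. Together with
\eqref{eq-upper} it shows that the eigenvalues
$\lambda_i=-\kappa_i^2$, $i\le j$, exist and that
$c/h\le\kappa_i\le C/h$. Let $u_i$ be the corresponding orthonormal
eigenfunctions. By the trace inequality, $\|\nabla u_i\|\le C/h$.

Write $r(x)=\mathrm{dist}(x,\Gamma)/\sqrt h$. Take a smooth $\chi_0$
which equals $0$ for $r\le\frac18$ and $1$ for $r\ge\frac14$, and
whose derivatives of order $m\le2$ are $\Oo(h^{-m/2})$. Since
$(-\Delta+\kappa_i^2)u_i=0$ outside $\Gamma$, we have the
representation
$$
\chi_0u_i=G_{\kappa_i}*g_i,\qquad
g_i=-2\nabla\chi_0\cdot\nabla u_i-u_i\Delta\chi_0 ,
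$$
where $G_\kappa$ is the kernel of $(-\Delta+\kappa^2)^{-1}$. The
source $g_i$ is supported in $\{r\le\frac14\}$, and
$\|g_i\|\le Ch^{-3/2}$. As
$\int\e^{\kappa|x|/2}G_\kappa(x)\,\D x=C\kappa^{-2}$, Young's
inequality yields
$$
\|u_i\|_{L^2(\{r\ge1/2\})}\le
\|g_i\|\int_{|x|\ge\sqrt h/4}G_{\kappa_i}(x)\,\D x\le C\e^{-c/\sqrt h}.
$$

Now let $\chi_1$ be a real Lipschitz function which equals $1$ for
$r\le\frac12$ and $0$ for $r\ge\frac34$, with $0\le\chi_1\le1$ and
$|\nabla\chi_1|\le Ch^{-1/2}$. Then $\chi_1u_i\in\mathcal Q_h$, and
the eigenvalue equations give
$$
q_h[\chi_1u_i,\chi_1u_l]=\frac{\lambda_i+\lambda_l}2\,(\chi_1u_i,\chi_1u_l)
+(u_i\nabla\chi_1,u_l\nabla\chi_1).
$$
Up to errors $\Oo(\e^{-c/\sqrt h})$, the Gram matrix of the functions
$\chi_1u_i$ is therefore the identity, and the matrix of $q_h$ is
$\mathrm{diag}(\lambda_i)$. The min-max principle applied to their
span gives the second inequality.
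\end{proof}

From now on it suffices to study the numbers $\Lambda_j$.

\section{Eigenvalues of $B_h$}\label{s-ev}

\subsection{A lower bound through the extended support}

\begin{lemma}\label{le-lower}
For any compact $\Gamma$ with nonempty interior,
\begin{equation}\label{eq-lower}
\Lambda_j\ge\lambda_j\big(-(1-Ch)\Delta+W_h;\Gamma_{\pi h}\big)-Ch .
\end{equation}
\end{lemma}
\begin{proof}
For $v\in\mathcal Q_h$ put $f(s)=(\psi_s,v(s,\cdot))$ and
$v^\perp=v-f\psi_s$.

\smallskip\noindent
\emph{Step 1. Projection onto the ground state.} In the next two
estimates $s$ is fixed and the norms refer to the variable $t$. We
have
$$
\nabla f=(\psi_s,\nabla_sv-Xv)+(X\psi_s+\nabla_s\psi_s,v).
$$
The matrix norm of $P^{-1}$ is at most $1+C|t|$. By the Schwarz
inequality and \eqref{eq-psi} we thus get
$|\nabla f|\le(1+Ch)\|P(\nabla_sv-Xv)\|+Ch\|v\|$, and hence
$$
\|P(\nabla_sv-Xv)\|^2\ge(1-Ch)|\nabla f|^2-Ch\|v\|^2 .
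$$
Moreover, $V=V_0+\Oo(t)$ implies
$$
\int V|v|^2\,\D t\ge(V_0-Ch)|f|^2-C\|v^\perp\|^2 .
$$
For $s\in\Gamma$ we use \eqref{eq-gaps}, and for $s\notin\Gamma$ the
bound $\ft_s[v]\ge h^{-2}\|v\|^2$. If $|\lambda|\le h^{-3/2}$, the
total coefficient of $\|v^\perp\|^2$ is positive, and integration over
$s$ gives
\begin{align*}
\fb_h[v]-\lambda\|v\|^2\ge{}&(1-Ch)\|\nabla f\|^2
+\int_\Gamma(W_h-\lambda-Ch)|f|^2\,\D s\\
&+\frac1{2h^2}\int_{\Sigma'\setminus\Gamma}|f|^2\,\D s .
\end{align*}

\smallskip\noindent
\emph{Step 2. Cut-off on the extension.} Let $F=f\cos(\rho/2h)$ on
$\Gamma_{\pi h}$ and $F=0$ elsewhere. Then
$F\in\mathcal V(\Gamma_{\pi h})$, and $F=f$, $\nabla F=\nabla f$ a.e.\
on $\Gamma$. On $\Gamma_{\pi h}\setminus\Gamma$ the Schwarz inequality
in $\R^2$ gives
\begin{equation}\label{eq-cos}
|\nabla F|^2\le\Big(|\nabla f|\cos\frac{\rho}{2h}
+\frac{|f|}{2h}\sin\frac{\rho}{2h}\Big)^2
\le|\nabla f|^2+\frac{|f|^2}{4h^2}.
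\end{equation}
Since also $|W_h-\lambda-Ch|\le\frac14h^{-2}$, we conclude that
\begin{equation}\label{eq-key}
\fb_h[v]-\lambda\|v\|^2\ge(1-Ch)\|\nabla F\|^2
+\big(F,(W_h-\lambda-Ch)F\big).
\end{equation}
Taking $\lambda=-C'/h$ with $C'$ large we see that
$\Lambda_1\ge-C'/h$. In view of \eqref{eq-upper} we may thus use any
$\lambda$ slightly above $\Lambda_j$. The left-hand side of
\eqref{eq-key} is then negative definite on a $j$-dimensional space.
The linear map $v\mapsto F$ must be injective on this space, and the
right-hand side is negative definite on its image. This proves
\eqref{eq-lower}.
\end{proof}

\subsection{Removing the extension}

\emph{The case $\tau=0$.} Here $W_h=W+\Oo(h^2)$ is bounded, so
\eqref{eq-upper} and \eqref{eq-lower} give
$$
\lambda_j(-\Delta+W;\Gamma_{\pi h})-Ch\le\Lambda_j\le\mu_j+Ch .
$$
The first $j$ orthonormal eigenfunctions on $\Gamma_\delta$ are
bounded in $H^1$ as $\delta\to0$. Along a subsequence they converge
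weakly in $H^1$ and strongly in $L^2$. The limits are orthonormal and
vanish outside $\bigcap_\delta\Gamma_\delta=\Gamma$. By lower
semicontinuity of the form,
$\liminf_{\delta\to0}\lambda_j(-\Delta+W;\Gamma_\delta)\ge\mu_j$.
Hence
\begin{equation}\label{eq-conv}
\Lambda_j\to\mu_j\quad\text{as }h\to0+ .
\end{equation}
Together with Lemma~\ref{le-cut} this proves Theorem~\ref{th-main}(i)
and the first claim of Theorem~\ref{th-gen}(a).

\medskip\noindent
\emph{The case $\tau\ne0$.} Choose $C_0$ such that
$\tau\varkappa+C_0\ge1$, and put $\mathcal W=(\tau\varkappa+C_0)/h$.
Then $W_h=\mathcal W-C_0/h+\Oo(1)$. The numbers
$\lambda_j(-\Delta+\mathcal W;Y)$ with $Y\supset\Gamma$ are
$\Oo(1/h)$, so the factors $1\pm Ch$ in \eqref{eq-upper} and
\eqref{eq-lower} change them by $\Oo(1)$.

If $\Gamma$ is closed, then $\Gamma_{\pi h}=\Gamma$ and we are done.
If $\Gamma$ is Lipschitz, there is a $C^2$ vector field pointing
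outwards and uniformly transversal to $\partial\Gamma$. Its flow at
time $Ch$ maps $\Gamma$ onto a set containing $\Gamma_{\pi h}$. The
pull-back by this map changes the metric, the measure and the
potential $\mathcal W$ by factors $1+\Oo(h)$. Consequently
$$
\lambda_j(-\Delta+\mathcal W;\Gamma_{\pi h})\ge
(1-Ch)\,\lambda_j(-\Delta+\mathcal W;\Gamma)
\ge\lambda_j(-\Delta+\mathcal W;\Gamma)-C,
$$
which proves Theorem~\ref{th-gen}(b).

\section{The boundary term}\label{s-bdry}

In this section $\tau=0$, and $\Gamma$ is Lipschitz or closed.

\subsection{A model problem in the slit plane}

Let $\mathcal Z=H^1\big(\R^2\setminus([0,\infty)\times\{0\})\big)$.
For $Z\in\mathcal Z$ and $0<R\le\infty$ put
$F_Z(x)=(\psi_*,Z(x,\cdot))$ and
$$
\fm^R[Z]=\iint_{|x|<R}\big(|\nabla Z|^2+|Z|^2\big)\D x\,\D y
-\int_0^R(\mathbf Z,\Theta\mathbf Z)\,\D x .
$$
We write $\fm=\fm^\infty$. By \eqref{eq-gap} the contribution of each
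line $x=\mathrm{const}$ is non-negative. Define
\begin{equation}\label{eq-ell}
\ell_\Theta=\sup_{0\ne Z\in\mathcal Z}\frac{|F_Z(0)|^2}{\fm[Z]} .
\end{equation}
Since $|F_Z(0)|^2\le\int_{-\infty}^0(|F_Z'|^2+|F_Z|^2)\,\D x\le\fm[Z]$,
we have $0<\ell_\Theta\le1$. By density, the supremum may be taken
over compactly supported $Z$.

\begin{lemma}\label{le-R}
Any function $Z$ of the class $H^1$ on the slit strip $\{|x|<R\}$
satisfies $|F_Z(0)|^2\le\ell_\Theta(1+CR^{-2})\,\fm^R[Z]$.
\end{lemma}
\begin{proof}
Put $\chi(x)=\cos(\pi x/2R)$ and $Z^\perp=Z-F_Z\psi_*$. Define
$\tilde Z\in\mathcal Z$ as zero for $x<-R$, as $\chi Z$ for $-R<x<0$,
as $F_Z\psi_*+\chi Z^\perp$ for $0<x<R$, and as
$F_Z(R)\max\{0,1-(x-R)/R'\}\psi_*$ for $x>R$. The argument used in
\eqref{eq-cos}, combined with \eqref{eq-gap}, gives
$$
\fm[\tilde Z]\le(1+CR^{-2})\,\fm^R[Z]+|F_Z(R)|^2/R'.
$$
Now apply \eqref{eq-ell} to $\tilde Z$ and let $R'\to\infty$.
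\end{proof}

The next lemma uses Wiener--Hopf factorization. The symbol
$\sqrt{1+p^2}-1$ appearing in it is that of the quasi-relativistic
operator, whose halfline and interval problems were studied by Kaleta,
Kwa\'snicki and Ma{\l}ecki \cite{KKM13}.

\begin{lemma}\label{le-pi}
$\ell_{\Theta'}=1/\pi$.
\end{lemma}
\begin{proof}
The part of $Z$ even in $y$ contributes a non-negative amount to $\fm$
and nothing to $F_Z$. We may therefore take $Z$ odd and work in the
halfplane $y>0$. The trace $b(x)=Z(x,0+)$ vanishes for $x<0$, and
$$
\ell_{\Theta'}=\sup\frac{\big|\int_0^\infty\sqrt2\,\e^{-y}Z(0,y)\,\D y\big|^2}
{\|Z\|^2_{H^1}-\|b\|^2}.
$$
Put $\omega=\sqrt{1+p^2}$ and $\tilde b(z)=\int_0^\infty\e^{-zx}b(x)\,\D x$.
We write $Z=Z_0+Z_1$, where $Z_0\in H_0^1$ and the Fourier transform
of $Z_1$ in $x$ is $\tilde b(ip)\e^{-\omega y}$. The two parts are
orthogonal with respect to the form in the denominator. Hence
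$\ell_{\Theta'}=\ell_0+\ell_1$, the sum of the two separate suprema.

The solution of $-w''+\omega^2w=\e^{-y}$ with $w(0)=0$ is
$(\e^{-y}-\e^{-\omega y})/p^2$. Its scalar product with $2\e^{-y}$
equals $(1+\omega)^{-2}$, so
$$
\ell_0=\frac1{2\pi}\int_\R\frac{\D p}{(1+\omega)^2}.
$$
The second supremum may be taken over $b\in C_0^\infty(0,\infty)$, and
it reads
$$
\ell_1=\frac1\pi\,\sup_b\,
\Big|\int_\R\frac{\tilde b(ip)}{1+\omega}\,\D p\Big|^2\,
\Big(\int_\R\frac{p^2|\tilde b(ip)|^2}{1+\omega}\,\D p\Big)^{-1}.
$$
Let $\Pi$ be the outer function in $\mathrm{Re}\,z>0$ which is
positive on the real axis and satisfies $|\Pi(ip)|^2=(1+\omega)^{-1}$.
It is bounded and extends analytically to a neighborhood of zero, with
$\Pi_0:=\Pi(0)=2^{-1/2}$. The functions $G=z\Pi\tilde b$ and
$N=(\Pi-\Pi_0)/z$ belong to the Hardy space $\mathcal H^2$ of the
right halfplane. Cauchy's theorem gives $\int\Pi\tilde b\,\D p=0$, and
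therefore, with all the integrals taken over $z=ip$,
$$
\int\frac{\tilde b}{1+\omega}\,\D p=-\int G\overline N\,\D p,\qquad
\int\frac{p^2|\tilde b|^2}{1+\omega}\,\D p=\int|G|^2\,\D p .
$$

The functions $G$ are dense in $\mathcal H^2$. Indeed, the functions
$b'+b$ are dense in $L^2(0,\infty)$, so the functions $(1+z)\tilde b$
are dense in $\mathcal H^2$. The factor $z\Pi/(1+z)$ is bounded and
outer, and by Beurling's theorem multiplication by such a function has
dense range \cite[Chap.~II]{Ga}. Consequently
\begin{align*}
\ell_1=\frac1\pi\int\frac{|\Pi-\Pi_0|^2}{p^2}\,\D p
=\frac1\pi\int\frac{|\Pi|^2-\Pi_0^2}{p^2}\,\D p
-\frac{2\Pi_0}{\pi}\int\frac{\mathrm{Re}\,\Pi-\Pi_0}{p^2}\,\D p .
\end{align*}
Since $|\Pi|^2-\Pi_0^2=-\frac12p^2(1+\omega)^{-2}$, the first term on
the right equals $-\ell_0$. The harmonic functions $\mathrm{Re}\,\Pi$
and $\ln|\Pi|$ are the Poisson integrals of their boundary values,
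which are even in $p$. Differentiating along the real axis at zero we
find
$$
\frac1\pi\int\frac{\mathrm{Re}\,\Pi-\Pi_0}{p^2}\,\D p=\Pi'(0)
=-\frac{\Pi_0}{2\pi}\int\ln\frac{1+\omega}2\,\frac{\D p}{p^2}.
$$
Integration by parts and the substitution $p=\sinh\xi$ turn the last
integral into $\int_\R(1+\cosh\xi)^{-1}\D\xi=2$. Thus
$\ell_1=-\ell_0+2\Pi_0^2/\pi=-\ell_0+1/\pi$.
\end{proof}

\subsection{A sharp trace estimate}

Let $\ft_s^0$ be the form $\ft_s$ with $\varkappa$ replaced by zero.
It is non-negative. For $w\in\mathcal Q_h$ put
$$
\fm_h[w]=\|\nabla_sw\|^2+\int_{\Sigma'}\ft^0_s[w(s,\cdot)]\,\D s,
\qquad f_w(s)=(\psi^0,w(s,\cdot)).
$$

\begin{lemma}\label{le-trace}
Let $\Gamma$ be Lipschitz. For any $g\in L^2(\partial\Gamma)$ and any
fixed $m>0$,
$$
\lim_{h\to0+}\ \frac1h\sup_{0\ne w\in\mathcal Q_h}
\frac{\big|\int_{\partial\Gamma}\bar f_w\,g\,\D\sigma\big|^2}
{\fm_h[w]+m\|w\|^2}=\ell_\Theta\|g\|^2 .
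$$
\end{lemma}
\begin{proof}
The trace inequality on the outer side of $\partial\Gamma$ gives
\begin{equation}\label{eq-crude}
\|f_w\|^2_{L^2(\partial\Gamma)}\le
C\big(h\|\nabla f_w\|^2+h^{-1}\|f_w\|^2_{L^2(\Sigma'\setminus\Gamma)}\big)
\le Ch\,\fm_h[w].
\end{equation}
The square root of the expression under the limit sign is therefore a
seminorm in $g$ bounded by $C\|g\|$. Hence $g$ may be replaced by its
approximations in $L^2(\partial\Gamma)$. For $d=2$ the variables $x'$
below are absent.

\smallskip\noindent
\emph{Step 1. The upper bound.} Let $\varepsilon>0$. We apply the
theorems of Rademacher, Lusin and Egorov to the functions whose graphs
describe $\partial\Gamma$, and cut the resulting set into small
pieces. This gives an $r>0$ and finitely many disjoint compact sets
$Y_i\subset\partial\Gamma$ which cover $\partial\Gamma$ up to measure
$\varepsilon$ and have the following properties. At each point of
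$Y_i$ the boundary is differentiable. Near $Y_i$ there are coordinates
$(x_1,x')$ in which the metric is $\varepsilon$-close to the Euclidean
one, $Y_i$ has diameter less than $r$, and
$$
|y_1-x_1|\le\varepsilon|y'-x'|\quad\text{for }x\in Y_i,\
y\in\partial\Gamma,\ |y-x|<r .
$$
In particular, $Y_i$ is a graph over the variables $x'$, and
$\D\sigma\le(1+C\varepsilon)\D x'$ on it.

Fix $R>0$ and consider the segments in the direction $x_1$ which have
their midpoints in $\bigcup Y_i$ and half-length $Rh$. For small $h$
they are pairwise disjoint. Each of them meets $\partial\Gamma$ at its
midpoint only, and has one half in $\Gamma$ and the other half outside
$\Gamma$. After rescaling by $h$, Lemma~\ref{le-R} applies on almost
every segment and gives
$$
|f_w(x)|^2\le\ell_\Theta(1+CR^{-2})\,h
\int\big(\|\partial_{x_1}w\|^2_{L^2(\R)}+\ft^0_s[w]\big)\,\D x_1 ,
$$
the integral being taken over the segment. We integrate in $x'$ and
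sum over $i$. As the density of $\fm_h$ is non-negative, we obtain
$$
\int_{\bigcup Y_i}|f_w|^2\,\D\sigma\le
\ell_\Theta(1+CR^{-2})(1+C\varepsilon)\,h\,\fm_h[w].
$$
The rest of $\partial\Gamma$ is controlled by \eqref{eq-crude}, and
the $L^2$ norm of $g$ on it tends to zero with $\varepsilon$. Letting
$R\to\infty$ and $\varepsilon\to0$, we see that the upper limit is at
most $\ell_\Theta\|g\|^2$.

\smallskip\noindent
\emph{Step 2. The lower bound.} We may assume that $g$ is a finite sum
of Lipschitz functions with disjoint compact supports, each contained
in a chart in which $\Gamma=\{x_1\ge\eta(x')\}$ with a Lipschitz
$\eta$. The trial functions constructed below have disjoint supports
for small $h$, so it suffices to consider one chart.

Let $\mathfrak j(x')$ be the volume density and $\mathfrak n(x')$ the
length of the gradient of $x_1-\eta(x')$, both taken at the boundary
point. Then $\D\sigma=\mathfrak n\,\mathfrak j\,\D x'$, and
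$\mathfrak n$ lies between two positive constants. Take a smooth
function $\tilde{\mathfrak n}(x')$ with the same bounds and a
compactly supported $Z\in\mathcal Z$, and put
$$
w=h^{1/2}g(x')\,Z\Big(\frac{x_1-\eta(x')}{h\,\tilde{\mathfrak n}(x')},\frac th\Big).
$$
For small $h$ this function belongs to $\mathcal Q_h$. We have
$f_w=hF_Z(0)g$ on $\partial\Gamma$ and $\|w\|^2=\Oo(h^3)$. The
derivatives of $g$ and $\tilde{\mathfrak n}$ give terms of lower
order, so a change of variables yields
$$
\lim_{h\to0+}\frac{\fm_h[w]}h=\int|g|^2
\Big(\frac{\mathfrak n^2}{\tilde{\mathfrak n}}\|\partial_xZ\|^2
+\tilde{\mathfrak n}\big(\fm[Z]-\|\partial_xZ\|^2\big)\Big)\,\mathfrak j\,\D x'.
$$
As $\tilde{\mathfrak n}\to\mathfrak n$ a.e., the right-hand side tends
to $\fm[Z]\,\|g\|^2$. The lower limit is thus at least
$|F_Z(0)|^2\|g\|^2/\fm[Z]$, and it remains to take the supremum over
$Z$.
\end{proof}

\subsection{Conclusion of the proof}

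\emph{Comparison of the forms.} For every $\varepsilon\in(0,\frac12)$
there is a $C_\varepsilon$ such that, for small $h$,
\begin{equation}\label{eq-comp}
\big|\fb_h[w]-\fm_h[w]\big|\le\varepsilon\,\fm_h[w]+C_\varepsilon\|w\|^2 .
\end{equation}
Indeed, $P-1$ and $X$ are $\Oo(\sqrt h)$ in the tube and $V$ is
bounded, so only the term
$\frac12\varkappa(\mathbf z,\sigma_3\mathbf z)$ on $\Gamma$ needs
attention. Write $z=f\psi^0+z^\perp$ with $z^\perp\perp\psi^0$. The
boundary values of $\psi^0$ are $\sqrt{2/h}\,\mathbf a$, and
$(\mathbf a,\sigma_3\mathbf a)=\tau=0$. By \eqref{eq-gap} and scaling,
$|\mathbf z^\perp|^2\le Ch\,\ft_s^0[z]$. Hence
$$
|(\mathbf z,\sigma_3\mathbf z)|\le C|f|\,\ft_s^0[z]^{1/2}+Ch\,\ft_s^0[z],
$$
and \eqref{eq-comp} follows.

We fix $\varepsilon$, put $m=C_\varepsilon+1$, and introduce the norm
$\|w\|_m^2=\fb_h[w]+m\|w\|^2$. It satisfies
\begin{equation}\label{eq-norm}
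(1-\varepsilon)\fm_h[w]+\|w\|^2\le\|w\|_m^2
\le(1+\varepsilon)\fm_h[w]+2m\|w\|^2 .
\end{equation}
The constants below may depend on $\varepsilon$.

\medskip\noindent
\emph{The residual.} Let $\mu$ be an eigenvalue of $S$ and let
$\phi\in\ker(S-\mu)$ be a unit vector. Define
$$
r_\phi(w)=\fb_h[w,U\phi]-\mu\,(w,U\phi).
$$
Since $\psi_s$ is an eigenfunction of $\ft_s$ for $s\in\Gamma$, the
transverse part of $\fb_h[w,U\phi]$ equals
$(w,(h^{-2}-k^2)\phi\psi_s)$ up to $\Oo(h^\infty)\|w\|$. In all the
terms we now replace $P$, $X$, $V$, $\psi_s$, $\nabla_s\psi_s$ by $1$,
$0$, $V_0$, $\psi^0$, $0$, respectively. By Lemma~\ref{le-trans} the
error is $\Oo(h)(\|\nabla_sw\|+\|w\|)$, and what remains is the
left-hand side of \eqref{eq-green} with $f=f_w$. Therefore
\begin{equation}\label{eq-res}
r_\phi(w)=\int_{\partial\Gamma}\bar f_w\,\partial_\nu\phi\,\D\sigma
+\Oo(h)\|w\|_m ,
\end{equation}
the integral being absent if $\Gamma$ is closed. Lemma~\ref{le-trial}
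gives in addition
\begin{equation}\label{eq-diag}
r_\phi(U\phi)=\Oo(h^2).
\end{equation}

Let $\{v_i\}$ be an orthonormal basis of eigenfunctions of $B_h$
belonging to the $\Lambda_i$, and put $\alpha_i=(v_i,U\phi)$. Then
$r_\phi(v_i)=(\Lambda_i-\mu)\alpha_i$, and the squared dual norm of
the residual is
$$
\mathcal R(\phi)=\sup_{w\ne0}\frac{|r_\phi(w)|^2}{\|w\|_m^2}
=\sum_i\frac{|r_\phi(v_i)|^2}{\Lambda_i+m}.
$$
If $\Gamma$ is closed, \eqref{eq-res} gives
$\mathcal R(\phi)=\Oo(h^2)$. If $\Gamma$ is Lipschitz, then
\eqref{eq-norm}, \eqref{eq-res} and Lemma~\ref{le-trace} give
\begin{equation}\label{eq-R}
\frac{\ell_\Theta\|\partial_\nu\phi\|^2}{1+\varepsilon}
\le\liminf_{h\to0+}\frac{\mathcal R(\phi)}h
\le\limsup_{h\to0+}\frac{\mathcal R(\phi)}h
\le\frac{\ell_\Theta\|\partial_\nu\phi\|^2}{1-\varepsilon}.
\end{equation}

\medskip\noindent
\emph{The eigenvalue cluster.} Let $\mathcal J=\{i:\mu_i=\mu\}$, and
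let $E_\mu$ be the orthogonal projection onto the span of the $v_i$
with $i\in\mathcal J$. By \eqref{eq-conv} we have
$|\Lambda_i-\mu|\ge c(\Lambda_i+m)$ for all $i\notin\mathcal J$. Hence
\begin{equation}\label{eq-off}
\|(1-E_\mu)U\phi\|_m^2=\sum_{i\notin\mathcal J}(\Lambda_i+m)|\alpha_i|^2
\le C\,\mathcal R(\phi)=\Oo(h).
\end{equation}
It follows that $E_\mu U$ maps $\ker(S-\mu)$ onto the range of $E_\mu$
and is isometric up to a factor $1+\Oo(h)$. Expanding \eqref{eq-diag}
in the basis $\{v_i\}$, we get
\begin{equation}\label{eq-clus}
\sum_{i\in\mathcal J}(\Lambda_i-\mu)|\alpha_i|^2
=-\sum_{i\notin\mathcal J}\frac{|r_\phi(v_i)|^2}{\Lambda_i-\mu}+\Oo(h^2).
\end{equation}
If $\Gamma$ is closed, the right-hand side is $\Oo(h^2)$ for every
unit vector $\phi\in\ker(S-\mu)$. Thus $\Lambda_i=\mu+\Oo(h^2)$ for
$i\in\mathcal J$, as claimed.

Let now $\Gamma$ be Lipschitz. We first show that
\begin{equation}\label{eq-low}
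r_\phi(v_i)=\Oo(h)\quad\text{for each fixed }i .
\end{equation}
By \eqref{eq-off}, applied to the eigenvalue $\mu_i$, there is a
$\phi'\in\ker(S-\mu_i)$ with $\|\phi'\|\le2$ and
$\|v_i-U\phi'\|_m=\Oo(\sqrt h)$. Since $\mathcal R(\phi)=\Oo(h)$, we
have $r_\phi(v_i-U\phi')=\Oo(h)$. The function $f_{U\phi'}$ vanishes
on $\partial\Gamma$, so $r_\phi(U\phi')=\Oo(h)$ by \eqref{eq-res}.
This proves \eqref{eq-low}.

Any fixed finite set of indices thus contributes $\Oo(h^2)$, both to
$\mathcal R(\phi)$ and to the sum on the right of \eqref{eq-clus}. For
$i\ge i_0$ we have $\Lambda_i\ge\Lambda_{i_0}\to\mu_{i_0}$, so the
ratio $(\Lambda_i+m)/(\Lambda_i-\mu)$ is uniformly close to one if
$i_0$ is large and $h$ is small. The right-hand side of
\eqref{eq-clus} therefore equals $-\mathcal R(\phi)+o(h)$. The
left-hand side does not depend on $\varepsilon$, and \eqref{eq-R}
yields
$$
\lim_{h\to0+}\ \sum_{i\in\mathcal J}\frac{\Lambda_i-\mu}{h}\,
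|(v_i,U\phi)|^2=-\ell_\Theta\int_{\partial\Gamma}|\partial_\nu\phi|^2\,\D\sigma .
$$

This is a convergence of quadratic forms on the finite-dimensional
space $\ker(S-\mu)$. The eigenvalues of the form on the left, taken
with respect to the form $\|E_\mu U\phi\|^2\to\|\phi\|^2$, are exactly
the numbers $(\Lambda_i-\mu)/h$ with $i\in\mathcal J$. Consequently
$$
\Lambda_i=\mu_i-\ell_\Theta\varrho_i\,h+o(h).
$$
In view of Lemma~\ref{le-cut} this completes the proof of
Theorem~\ref{th-gen}. For $\Theta=\Theta'$ the whole argument is valid
without orientability, and Theorem~\ref{th-main} follows by putting
$h=\beta/2$ and using Lemma~\ref{le-pi}. \hfill$\Box$

\end{document}
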